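# Integrating a polynomial over a simplex is NP-hard: a proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldoni, Berline, De Loera, Köppe and Vergne proved that integrating a polynomial over a simplex is NP-hard, using the Motzkin–Straus theorem and a quantitative comparison of $L^p$ and $L^\infty$ norms. We give a proof of a few lines. It uses only that an odd function has integral zero and a nonzero square has positive integral. It also shows that deciding whether the integral vanishes is NP-hard.

## 1. The theorem and its background

A *formula* is a fully parenthesized expression built from variables and rational constants using $+$ and $\times$. This is the input format called a single-intermediate-use straight-line program in [1].

On a rational simplex $\Delta\subset\mathbb R^N$, let $dm$ be Lebesgue measure on the affine hull, normalized so that the integer lattice in the parallel linear subspace has covolume 1. If $\Delta$ is full-dimensional, this is ordinary Lebesgue measure.

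**Theorem 1** ([1, Theorem 1]). *The following problem is NP-hard. The input consists of $d,N$ in unary, affinely independent $s_1,\dots,s_{d+1}\in\mathbb Q^N$ in binary, and a formula for $f\in\mathbb Q[x_1,\dots,x_N]$. The output is the rational number $\int_\Delta f\,dm$ in binary, where $\Delta=\operatorname{conv}(s_1,\dots,s_{d+1})$.*

### Previous work

The proof in [1] is the only direct one I know of. It reduces from Clique in three steps.

1. The Motzkin–Straus theorem expresses the clique number of an $n$-vertex graph $G$ through the maximum of a quadratic form $Q_G$ on a simplex.
2. Hölder's inequality and a volume bound for the set of near-maximizers compare this maximum with $\|Q_G\|_p$.
3. An error analysis recovers the clique number by rounding, once $p\ge 4(e-1)n^3\ln(32n^2)$.

There are related results for other measures. Fu [4] proved that integration over the cube cannot be approximated within any factor unless P = NP. He uses bounded-occurrence SAT, three specially constructed univariate polynomials, and the product structure of the cube. For products of linear forms under Dirichlet measures, Sontag and Roy [12] proved that approximation is NP-hard when the parameter is extremely small, and Maennel [10] showed that exact evaluation would compute permanents.

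### What is new

Section 2 is a complete proof of Theorem 1. Its only outside ingredient is the NP-completeness of Exact Cover by 3-Sets, which takes the place of Clique. It needs no extremal theorem, estimate, rounding, interpolation or hardness of the permanent. It does not even evaluate an integral. It also gives a stronger conclusion: testing the integral for zero is NP-hard, so no multiplicative approximation is possible unless P = NP.

The two underlying ideas are familiar elsewhere. Packing problems are encoded by multilinear monomials in, for example, Koutis [9]. Cancellation by sign changes underlies the polarization identity and Glynn's formula for the permanent [6]. The observation here is that the symmetries of a simplex supply independent sign changes once its coordinates are paired.

Sections 3 and 4 are not needed for Theorem 1. Section 3 records consequences of the proof. Section 4 gives short proofs of the companion statements in [1]: hardness for powers of quadratic forms, which we strengthen to #P-hardness, and the two polynomial-time cases.

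## 2. Proof of Theorem 1

*Exact Cover by 3-Sets* is the following problem. Given $n=3k$ and a family $\mathcal F$ of 3-element subsets of $\{1,\dots,n\}$, decide whether some $k$ members of $\mathcal F$ cover $\{1,\dots,n\}$. It is NP-complete [5, problem SP2], and contains Karp's 3-Dimensional Matching [8] as a special case. We may assume that $k\ge1$ and that every point lies in some triple. Let $e(\mathcal F)$ be the number of exact covers.

Take the standard simplex
$$
\Delta=\Big\{(x,y)\in\mathbb R^n\times\mathbb R^n:\ x_i,y_i\ge0,\ \ \sum_i(x_i+y_i)\le1\Big\},
$$
whose vertices are $0$ and the $2n$ unit vectors. Put $z_i=x_i-y_i$ and $z_S=\prod_{i\in S}z_i$, and let
$$
f=z_1\cdots z_n\Big(\sum_{S\in\mathcal F}z_S\Big)^{k}.
$$
Writing the power as $k$ copies of the sum, and each $z_i$ as $x_i+(-1)\times y_i$, gives a formula with $O(k|\mathcal F|)$ operations. So the instance can be built in polynomial time.

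The expansion of $f$ has one term $z_1\cdots z_n\,z_{S_1}\cdots z_{S_k}$ for each $(S_1,\dots,S_k)\in\mathcal F^k$. There are two cases.

* **Some point $i$ lies in none of $S_1,\dots,S_k$.** Then $z_i$ occurs in the term exactly once. The reflection exchanging $x_i$ and $y_i$ preserves $\Delta$ and its measure, negates $z_i$, and fixes every other $z_j$. So the term has integral $0$.

* **The triples $S_1,\dots,S_k$ cover all $3k$ points.** Then they cover each point exactly once, and the term is $(z_1\cdots z_n)^2$. Its integral $c_n$ is positive, because it is the square of a nonzero polynomial and $\Delta$ has nonempty interior.

Each exact cover can be ordered in $k!$ ways, so
$$
\int_\Delta f\,dm=k!\,c_n\,e(\mathcal F). \tag{1}
$$
The integral is therefore nonzero if and only if $\mathcal F$ has an exact cover. ∎

## 3. Consequences

**Corollary 2.** *For formulas integrated over the standard simplex:*

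1. *Deciding whether the integral is nonzero is NP-hard under many-one reductions, even under the promise that the integral is nonnegative.*
2. *Unless P = NP, no polynomial-time algorithm approximates the integral within any multiplicative factor, even one that depends on the input.*
3. *Exact integration is #P-hard, even for products of linear forms with coefficients in $\{0,1,-1\}$.*

*Proof.* Part 1 follows from (1). Part 2 holds because a multiplicative approximation distinguishes zero from a positive number.

For part 3, let $A$ be an $n\times n$ matrix with entries in $\{0,1\}$, where $n$ is now arbitrary. Define $\Delta$, $z_i$ and $c_n$ as before. In the expansion of $\prod_i\sum_j a_{ij}z_j$, each term either misses some $z_j$ or comes from a permutation. The same two cases give
$$
\int_\Delta z_1\cdots z_n\prod_{i=1}^n\Big(\sum_{j=1}^n a_{ij}z_j\Big)\,dm=c_n\operatorname{per}A .
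$$
The identity matrix gives $c_n$, so $\operatorname{per}A$ is a ratio of two such integrals. Computing the permanent of a 0/1 matrix is #P-hard by Valiant's theorem [13]. ∎

The conclusion of [1] suggests that Theorem 1 should extend to an inapproximability result. Part 2 is such a result, for integrands that are allowed to change sign.

## 4. The companion statements of [1]

Both statements follow from one classical identity. Let $\Sigma_N=\operatorname{conv}(e_1,\dots,e_N)\subset\mathbb R^N$, on which $dm=d\lambda_1\cdots d\lambda_{N-1}$. Let $X_1,X_2,\dots$ be independent exponential random variables of mean 1. For a homogeneous polynomial $h$ of degree $r$, the substitution $x=t\lambda$ with $\lambda\in\Sigma_N$ gives
$$
\mathbb E\,h(X_1,\dots,X_N)=\int_0^\infty t^{N+r-1}e^{-t}\,dt\int_{\Sigma_N}h\,dm=(N+r-1)!\int_{\Sigma_N}h\,dm. \tag{2}
$$
Taking $h=1$ shows that $\Sigma_N$ has volume $1/(N-1)!$. Taking a power of the sum of the coordinates then gives
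$$
\mathbb E\,(X_1+\dots+X_p)^a=(p)_a:=p(p+1)\cdots(p+a-1),\qquad (p)_0=1. \tag{3}
$$

### 4.1 Powers of a quadratic form

The hard instances in [1] are powers of the form $Q_G=\sum_{\{a,b\}\in E(G)}x_ax_b$ of a graph $G$. Their hardness can also be proved without the Motzkin–Straus theorem or any estimate, using polynomially many queries instead of one. The device of varying a Dirichlet parameter is in the spirit of [10, 12].

**Proposition 3.** *Given a bipartite graph $G$ on $N$ vertices and $M$ in unary, computing $\int_{\Sigma_N}Q_G^M\,dm$ is NP-hard and #P-hard under polynomial-time Turing reductions.*

*Proof.* Take $\mathcal F$ and $n=3k$ as in Section 2. In the incidence graph of points and triples, replace each point by $p$ copies and each triple by $q$ copies, joining two copies when the originals are incident. The resulting bipartite graph $G$ has $N=pn+q|\mathcal F|$ vertices, and
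$$
Q_G=\sum_{i=1}^n u_i\sum_{S\ni i}w_S,
$$
where $u_i$ and $w_S$ are the sums of the variables of the copies of $i$ and of $S$.

Put $P(p,q)=(N+2n-1)!\int_{\Sigma_N}Q_G^n\,dm$. By (2), (3) and independence, $P(p,q)$ is obtained by expanding $Q_G^n$ into monomials in the $u_i$ and $w_S$, then replacing each $u_i^a$ by $(p)_a$ and each $w_S^b$ by $(q)_b$. So $P$ is a polynomial of degree at most $n$ in each of $p$ and $q$. We recover it by interpolation from the integrals with $1\le p,q\le n+1$.

Now set $p=-1$. We have $(-1)_a=0$ for $a\ge2$, and $Q_G^n$ is homogeneous of degree $n$ in $u_1,\dots,u_n$. Hence only $u_1\cdots u_n$ survives. Its coefficient is $n!\prod_i\sum_{S\ni i}w_S$, so
$$
P(-1,q)=(-1)^n\,n!\sum_\varphi\ \prod_{S\in\mathcal F}(q)_{|\varphi^{-1}(S)|},
$$
where $\varphi$ runs over the maps that assign to each point a triple containing it.

For $b\ge1$, the lowest term of $(q)_b$ is $(b-1)!\,q$. Thus the summand of $\varphi$ vanishes at $q=0$ to order equal to the number of triples that $\varphi$ uses. This number is at least $k$. It equals $k$ exactly when those triples form an exact cover, and that cover then determines $\varphi$. The coefficient of $q^k$ in $P(-1,q)$ is therefore $(-1)^n\,n!\,2^k\,e(\mathcal F)$. So we can compute $e(\mathcal F)$, which proves NP-hardness.

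Finally, for a $k\times k$ matrix $A$ with entries in $\{0,1\}$, the triples $\{i,\,k+i,\,2k+j\}$ with $a_{ij}=1$ have exactly $\operatorname{per}A$ exact covers. This gives #P-hardness by [13]. ∎

### 4.2 The polynomial-time cases

The algorithm below is not new. Up to normalization, recurrence (4) is the convolution algorithm of queueing theory [2, 11], whose relevance to simplex integration was pointed out by Casale [3]. We derive it by one integration by parts, which replaces the generating functions of [1].

The *formal degree* of a formula is 0 at a constant, 1 at a variable, the maximum of the two degrees at a sum, and their total at a product. Below, a polynomial "of degree at most $M$" is given either as a list of monomials of degree at most $M$ or as a formula of formal degree at most $M$. The simplex is given as in Theorem 1.

**Proposition 4** ([1, Theorem 2 and Corollary 3]).

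1. *Fix $D$. Given $\Delta$, $M$ in unary, $L\in\mathbb Q^{D\times N}$, and a rational polynomial $g$ in $D$ variables of degree at most $M$, one can compute $\int_\Delta g(Lx)\,dm$ in polynomial time.*
2. *Fix $M$. Given $\Delta$ and $f\in\mathbb Q[x_1,\dots,x_N]$ of degree at most $M$, one can compute $\int_\Delta f\,dm$ in polynomial time.*

*Proof.* First expand the formula, if there is one. Every subformula has at most $(M+1)^D$ monomials in part 1, and at most $(N+1)^M$ in part 2. The coefficients have polynomial bit size. Indeed, the product of the denominators of the constant leaves is a common denominator. By induction, the sum of the absolute values of the coefficients is at most $\prod\max(2,|c|)$, taken over the leaves $c$, with a variable counted as 1.

In part 2, each monomial involves at most $M$ coordinates. So in both parts it suffices to integrate a monomial $(Lx)^a$, where $a\in\mathbb N^D$, $|a|\le M$ and $D$ is fixed. After scaling $L$, we may assume that the vectors $v_j=Ls_j$ are integral. Put
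$$
\mu_j(a)=\mathbb E\,(X_1v_1+\dots+X_jv_j)^a .
$$
The map $\lambda\mapsto\sum_j\lambda_js_j$ from $\Sigma_{d+1}$ to $\Delta$ multiplies measure by $J=d!\operatorname{vol}(\Delta,dm)$. By (2),
$$
\int_\Delta(Lx)^a\,dm=\frac{J\,\mu_{d+1}(a)}{(d+|a|)!}.
$$

For a univariate polynomial $\psi$, integration by parts gives $\mathbb E\psi(X_j)=\psi(0)+\mathbb E\psi'(X_j)$. Applying this with the other variables held fixed yields
$$
\mu_j(a)=\mu_{j-1}(a)+\sum_{r:\,a_r>0}a_r\,(v_j)_r\,\mu_j(a-e_r), \tag{4}
$$
where $\mu_0(0)=1$ and $\mu_0(a)=0$ for $a\ne0$. This fills a table of at most $(d+2)(M+1)^D$ integers. If $B\ge1$ bounds the absolute values of the entries of the $v_j$, then (3) gives $|\mu_j(a)|\le B^{|a|}(j)_{|a|}$. So the entries have polynomial bit size.

It remains to find $J$. Let $W$ be the integer matrix with columns $t(s_j-s_{d+1})$ for $1\le j\le d$, where $t$ is a positive common denominator. The Hermite normal form algorithm [7] finds in polynomial time a unimodular $U$ with $UW=\binom H0$ and $H$ square. Since $U$ preserves $\mathbb Z^N$, we have $J=|\det H|/t^d$. ∎

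## References

1. V. Baldoni, N. Berline, J. A. De Loera, M. Köppe, M. Vergne, *How to integrate a polynomial over a simplex*, Math. Comp. 80 (2011), 297–325. Theorem numbers refer to arXiv:0809.2083.
2. J. P. Buzen, *Computational algorithms for closed queueing networks with exponential servers*, Comm. ACM 16 (1973), 527–531.
3. G. Casale, *A note on integrating products of linear forms over the unit simplex*, arXiv:1704.05867.
4. B. Fu, *Multivariate polynomial integration and derivative are polynomial time inapproximable unless P = NP*, arXiv:1012.2377.
5. M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
6. D. G. Glynn, *The permanent of a square matrix*, European J. Combin. 31 (2010), 1887–1891.
7. R. Kannan, A. Bachem, *Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix*, SIAM J. Comput. 8 (1979), 499–507.
8. R. M. Karp, *Reducibility among combinatorial problems*, in Complexity of Computer Computations, Plenum, 1972, 85–103.
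9. I. Koutis, *Faster algebraic algorithms for path and packing problems*, ICALP 2008, 575–586.
10. H. Maennel, *Exact marginal inference in Latent Dirichlet Allocation*, arXiv:2004.00115.
11. M. Reiser, H. Kobayashi, *Queueing networks with multiple closed chains: theory and computational algorithms*, IBM J. Res. Develop. 19 (1975), 283–294.
12. D. Sontag, D. M. Roy, *Complexity of inference in Latent Dirichlet Allocation*, NIPS 2011.
13. L. G. Valiant, *The complexity of computing the permanent*, Theoret. Comput. Sci. 8 (1979), 189–201.
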